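\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\St}{{\rm St}}
\newcommand{\dG}{{\dot G}}
\newcommand{\dB}{{\dot B}}
\newcommand{\dE}{{\dot E}}
\newcommand{\dL}{{\dot L}}
\newcommand{\dn}{{\dot\nabla}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\tbw}{{\textstyle\bigwedge}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf Decompositions of Specht modules with a separated tail}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

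\section*{Abstract}

Let $\lambda$ be a partition in which each positive integer below the largest repeated part occurs an odd number of times. The larger parts are arbitrary. For the Hecke algebra at $q=-1$ we identify the endomorphism algebra of the Specht module $\Sp(\lambda)$ with that of a twisted tensor product for a quantum general linear group. We deduce that $\Sp(\lambda)$ is indecomposable if $\lambda$ has removable nodes of both residues, and that otherwise it decomposes like a tensor product of two classical Schur modules. In characteristic $0$ there is no further hypothesis. In positive characteristic we impose an injectivity condition on the repeated parts, which allows any number of them.

\section{Introduction}

Let $K$ be a field of characteristic $p\geq0$ and let $H(r)$ be the Hecke algebra of the symmetric group of degree $r$ over $K$, at $q=-1$. For $p=2$ this is the group algebra. The Specht module $\Sp(\lambda)$ is indecomposable when $\lambda$ is $2$-regular, \cite{James,DJ2}, but it may decompose when $\lambda$ has a repeated part.

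The decomposable hook Specht modules were determined by Murphy \cite{Mu} and Speyer \cite{Spe}. Dodge and Fayers \cite{DF} found the first other examples, and asked whether, for $p=2$, the label of a decomposable Specht module is always $2$-quotient separated. Donkin and Geranios \cite[Theorem 6.2]{DG} wrote $\Sp(a,k-1,\ldots,2,1^b)$ as an explicit sum of Young modules, assuming that $a-k$ is even and $b$ is odd. Bessenrodt, Bowman and Sutton \cite{BBS} decomposed all Specht modules with a $2$-separated label in characteristic $0$. In each of these families all removable nodes have the same residue. In the opposite direction, for $p=2$, Geranios and Higgins \cite{GH} showed that $\Sp(a,k-1,\ldots,2,1^b)$ has only scalar endomorphisms if $a-k\equiv b$ modulo $2$, and Hemmer \cite{He} showed that only hook Specht modules can have a trivial summand.

We extend the theorem of \cite{DG} in two ways at once. The rows $a,k-1,\ldots,2$ are replaced by arbitrary distinct rows, with no parity conditions, and the single long column is replaced by any number of long columns.

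Every partition $\lambda$ can be written uniquely as $\lambda'=\mu'+2\tau$, where $\mu,\tau$ are partitions and $\mu$ is $2$-regular. Thus $\mu$ is what remains when equal parts of $\lambda$ are deleted in pairs, and the length $n$ of $\tau$ is the largest repeated part of $\lambda$. We say that $\lambda$ has a \emph{separated tail} if $n\geq1$ and $1,2,\ldots,n-1$ are parts of $\mu$. For such $\lambda$, provided that the classical module $\dn(\tau)$ is injective as a polynomial module, we prove that
$$\End_{H(r)}(\Sp(\lambda))\cong\End_{G(N)}\bigl(\nabla(\mu)\otimes\dn(\tau)^F\bigr),$$
where $G(N)$ is a quantum general linear group and $N$ is the number of removable nodes of $\lambda$. The proviso is automatic if $p=0$, if $p>\deg\tau$, or if $n=1$. We then show that this algebra is local if both residues occur among the removable nodes. In particular a decomposable Specht module of this kind has a $2$-quotient separated label. The full statement is Theorem \ref{main}.

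\begin{remark}
From \cite{DG} we take the idea of comparing with a general linear group and using the coincidence of the trivial and sign modules. The adjoint of the Schur functor was applied to Specht modules by McDowell \cite{McD} and in \cite{GH}. The point here is that in rank exactly $N$ it produces a tensor product. Section 5 is modelled on Donkin's argument for the indecomposability of twisted tensor products of tilting modules, \cite{Dtilt}.
\end{remark}

\section{Preliminaries}

\subsection{Combinatorics}

We write $\lambda'$ for the transpose of $\lambda$, and put $\sigma_k=(k,k-1,\ldots,1)$ and $\omega_k=\epsilon_1+\cdots+\epsilon_k$. The residue of a node $(i,j)$ is $j-i$ modulo $2$. A dominant weight $\kappa\in\mathbb Z^k$ is \emph{restricted} if $\kappa_k$ and all $\kappa_i-\kappa_{i+1}$ lie in $\{0,1\}$. Every dominant weight is uniquely $\kappa=\kappa^0+2\bar\kappa$ with $\kappa^0$ restricted and $\bar\kappa$ dominant.

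Let $\lambda$ be a partition of $r$ with a separated tail, and let $\mu,\tau,n$ be as above. Let $m$ be the number of parts of $\lambda$ greater than $n$. If $m=0$ then $\lambda'$ is $2$-regular and $\Sp(\lambda)$ has only scalar endomorphisms, so we always assume $m\geq1$. Put
$$N=m+n,\qquad \rho=(\lambda_1,\ldots,\lambda_m),\qquad \nu=(\lambda_{m+1},\lambda_{m+2},\ldots),\qquad\beta=\nu'.$$
There is a staircase $\delta\in\{\sigma_{n-1},\sigma_n\}$ such that
$$\lambda=(\rho,\nu),\qquad \mu=(\rho,\delta),\qquad \beta=\delta+2\tau .$$
Note that $\mu_1>\cdots>\mu_N$, that $\mu_N\leq1$, and that $\nu$ is restricted.

\subsection{Polynomial modules}

Our references are \cite{Dstd,Dbook}. Let $G=G(k)$ be the Dipper--Donkin quantum general linear group at $q=-1$, with coordinate elements $c_{ij}$, negative Borel subgroup $B$, determinant module $D$ and natural module $E$ with basis $e_1,\ldots,e_k$. Modules are finite dimensional, or graded with finite dimensional components. We write $L(\kappa)$, $\Delta(\kappa)$ and $\nabla(\kappa)=\ind_B^GK_\kappa$ for the simple, Weyl and induced modules, and $I(\kappa)$ for the polynomial injective hull of $L(\kappa)$. A subscript shows the rank when necessary.

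Let $\ev$ denote the projection of $\nabla(\kappa)$ or $L(\kappa)$ onto $K_\kappa$. For $G$-modules $X,Z$, composition with $\ev\otimes1$ gives the reciprocity isomorphism
$$\Hom_G(X,\nabla(\kappa)\otimes Z)\cong\Hom_B(X,K_\kappa\otimes Z).$$
The module $\nabla(\kappa)\otimes\nabla(\eta)$ has a good filtration and maps onto $\nabla(\kappa+\eta)$. Each polynomial $\nabla(\kappa)$ is a quotient of a tensor power of $E$. Tensor products of exterior powers of $E$ are tilting modules. If $\gamma$ is a composition with at most $k$ parts, then $S^\gamma E$ is polynomially injective and $\Hom_G(X,S^\gamma E)$ is dual to the weight space $X^\gamma$ for polynomial $X$.

\subsection{The Frobenius morphism}

A dot indicates the classical group $\dG={\rm GL}_k$. The elements $c_{ij}^2$ are central and define the Frobenius morphism $F:G\to\dG$, \cite{DD}. Steinberg's theorem gives $L(\kappa)\cong L(\kappa^0)\otimes\dL(\bar\kappa)^F$. The symmetric algebra $S(E)$ is a polynomial ring, the squares $e_i^2$ span a copy of $\dE^F$, and the quotient by the ideal they generate is $\tbw(E)$.

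Let $G_1$ and $B_1$ be the Frobenius kernels, and let $\xi,\eta$ be restricted. Then $L(\xi)$ is absolutely simple over $G_1$. The space $\Hom_{B_1}(L(\xi),K_\eta)$ is spanned by $\ev$ if $\xi=\eta$, and is zero otherwise. See \cite[Sections 3.1 and 3.2]{Dbook}.

\begin{lemma}\label{B}
Let $\xi,\eta$ be restricted and let $Z,Z'$ be $\dB$-modules. A $B$-map $L(\xi)\otimes Z^F\to K_\eta\otimes Z'^F$ is zero if $\xi\neq\eta$. If $\xi=\eta$, it equals $\ev\otimes\theta^F$ for a unique $\dB$-map $\theta:Z\to Z'$.
\end{lemma}

\begin{proof}
As $B_1$ acts trivially on Frobenius twists, the map is zero or is $\ev\otimes\theta$ with $\theta$ linear. Since $\ev\otimes1$ is a surjective $B$-map, $\theta$ is equivariant.
\end{proof}

For dominant $\kappa$ let $\iota_\kappa:L(\kappa^0)\otimes\dn(\bar\kappa)^F\to\nabla(\kappa)$ be the $G$-map with $\ev\,\iota_\kappa=\ev\otimes\ev$.

\begin{lemma}\label{iota}
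{\rm(i)} Let $\xi$ be restricted and let $Z,Y$ be $\dG$-modules. A $G$-map $L(\xi)\otimes Z^F\to\nabla(\kappa)\otimes Y^F$ is zero if $\xi\neq\kappa^0$. If $\xi=\kappa^0$, it equals $(\iota_\kappa\otimes1)(1\otimes\theta^F)$ for a unique $\dG$-map $\theta:Z\to\dn(\bar\kappa)\otimes Y$.

{\rm(ii)} The map $\iota_\kappa$ is injective. It is bijective if $\kappa_i-\kappa_{i+1}$ is odd for $1\leq i<k$.
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{B} together with reciprocity for $G$ and for $\dG$. The kernel of $\iota_\kappa$ has the form $L(\kappa^0)\otimes Z^F$, because $L(\kappa^0)$ is absolutely simple over $G_1$, and uniqueness in (i) gives $Z=0$. If all differences are odd then $\kappa^0$ is a $2$-core, so $L(\kappa^0)=\nabla(\kappa^0)$, and the dimensions agree by Weyl's formula.
\end{proof}

\subsection{Connections with the Hecke algebras}

We write $M(\gamma)$ and $Y(\kappa)$ for the permutation and Young modules, and $M\circ M'$ for the induction product. The algebra $H(r)$ acts on the right of $E^{\otimes r}$. For $a\neq b$, a generator sends $e_a\otimes e_b$ to $\pm e_b\otimes e_a$ plus a multiple of $e_a\otimes e_b$. In each rank $k$ we have an adjoint pair
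$$g_k=E^{\otimes r}\otimes_{H(r)}-,\qquad f_k=\Hom_{G(k)}(E^{\otimes r},-).$$
We use the following standard facts, see \cite[Chapters 2 and 4]{Dbook} and \cite{DJ1,DJ2}.

(a) We have $g_k(M\circ M')\cong g_kM\otimes g_kM'$ and $g_kM(\gamma)\cong S^\gamma E$, and the functors $g_k$ are compatible with truncation to smaller rank. If $\gamma$ and $\kappa$ have at most $k$ parts, then the unit $M(\gamma)\to f_kg_kM(\gamma)$ is bijective and $g_kY(\kappa)\cong I(\kappa)$.

(b) For $k\geq r$, $f_k$ is the Schur functor. It is exact, takes tensor products to induction products, and takes $\nabla(\kappa)$ and $I(\kappa)$ to $\Sp(\kappa)$ and $Y(\kappa)$. If $\kappa$ is a restricted partition of $r$, then $I(\kappa)$ is a summand of $E^{\otimes r}$.

(c) Let $M^\dagger$ be the dual of $M$ twisted by the sign automorphism. Then $\Sp(\kappa)^\dagger\cong\Sp(\kappa')$. Since $q=-1$ we have $M(\gamma)^\dagger\cong M(\gamma)$, and hence $Y(\kappa)^\dagger\cong Y(\kappa)$ by induction on the dominance order.

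\begin{definition}
We call $\tau$ a \emph{Young partition} if $[\dn(\eta):\dL(\tau)]=0$ for all partitions $\eta\neq\tau$. Equivalently, $\dn(\tau)$ is polynomially injective.
\end{definition}

These partitions are listed in \cite{DGinj}. They include all partitions if $p=0$. If $p>0$ they include those of degree less than $p$, those with one row, and all $p$-cores. In Sections 3 and 4, and in the next lemma, $\lambda$ is as in Section 2.1 and $\tau$ is a Young partition.

\begin{lemma}\label{tail}
We have $\nabla(\beta)=I(\beta)$ in every rank $k\geq n$, and $\Sp(\nu)\cong Y(\beta)$.
\end{lemma}

\begin{proof}
Suppose that $(I(\beta):\nabla(\eta))=[\nabla(\eta):L(\beta)]$ is non-zero. Then $\eta\geq\beta$, so $\eta$ has at most $n$ parts and we may compute in rank $n$. Also $\eta$ has the same $2$-core as $\beta$. All $\beta_j-j$ with $j\leq n$ have one parity, so all $\eta_j-j$ have that parity, and $\eta^0=\delta$. By Lemma \ref{iota}(ii) the multiplicity is $[\dn(\bar\eta):\dL(\tau)]$, and so $\eta=\beta$. Hence $\Sp(\beta)=Y(\beta)$, and we apply $\dagger$.
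\end{proof}

\section{A dimension estimate}

\begin{prop}\label{bound}
We have $\dim g_N\Sp(\lambda)\leq\dim\nabla_N(\mu)\cdot\dim\dn_N(\tau)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a composition of $r$ with $N$ parts. The $\gamma$ weight space of $g_N\Sp(\lambda)$ is dual to
$$\Hom(\Sp(\lambda),M(\gamma))\cong\Hom(M(\gamma),\Sp(\lambda'))\cong\Hom_{G(r)}(S^\gamma E,\nabla(\lambda')).$$
We now work with $G=G(r)$. Summing over $\gamma$ gives
$$\dim g_N\Sp(\lambda)=\dim\Hom_B(S(E)^{\otimes N},K_{\lambda'}).$$
Filter each factor $S(E)$ by the powers of the ideal generated by the squares. The associated graded module of $S(E)^{\otimes N}$ is then $\tbw(E)^{\otimes N}\otimes Z^F$, where $Z=S(\dE)^{\otimes N}$. By the dual Cauchy formula, $\tbw(E)^{\otimes N}$ has a Weyl filtration in which $\Delta(\eta')$ occurs $\dim\nabla_N(\eta)$ times, for $\eta\subseteq(r^N)$. Therefore
\begin{equation}\label{sum}
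\dim g_N\Sp(\lambda)\leq\sum_\eta\dim\nabla_N(\eta)\cdot\dim\Hom_B(\Delta(\eta')\otimes Z^F,K_{\lambda'}).
\end{equation}

Let $\chi:\Delta(\eta')\otimes Z^F\to K_{\lambda'}$ be a non-zero $B$-map. Let $Z_1$ be the $\dB$-submodule of $Z$ spanned by the monomials that involve some $e_j$ with $j>n$. Consider the subgroup $G(r-n)$ on the last $r-n$ coordinates. For this subgroup $\Delta(\eta')$ is polynomial, and $Z_1$ is a sum of polynomial modules of positive degree. By Steinberg's theorem, $\Delta(\eta')\otimes Z_1^F$ has no composition factor with restricted highest weight. However $(\lambda'_{n+1},\ldots,\lambda'_r)$ is restricted, since no part of $\lambda$ greater than $n$ is repeated. By reciprocity for $G(r-n)$, the map $\chi$ vanishes on $\Delta(\eta')\otimes Z_1^F$.

So we may replace $Z$ by $Z/Z_1=S(\dE_n)^{\otimes N}$, and then by the homogeneous component $Z_0$ of the relevant degree. We can view $\chi$ as a $B$-map $\Delta(\eta')\to K_{\lambda'}\otimes(Z_0^*)^F$. It is determined by its value on a highest weight vector $w$, so $\lambda'-\eta'$ is twice a weight of $Z_0$. Hence $\eta'_j=\lambda'_j$ for $j>n$, and in particular $\eta'_{n+1}=m$. The numbers $x_j=\eta'_j-m$ therefore satisfy
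$$n\geq x_1\geq\cdots\geq x_n\geq0,\qquad x_j\equiv\delta_j\pmod 2.$$
They decrease strictly, so the even numbers $x_j-\delta_j$ are non-negative and weakly decreasing. As $x_1-\delta_1\leq1$, they all vanish. Thus $\eta=\mu$, and (\ref{sum}) has at most one non-zero term.

For $\eta=\mu$, the $G(n)$-module generated by $w$ is a quotient of a Weyl module of highest weight $\delta+m\omega_n$. That Weyl module is the simple module $D_n^{\otimes m}\otimes L_n(\delta)$. Restricting $\chi$, cancelling the determinant and using Lemma \ref{B}, we embed the space of all $\chi$ in
$$\Hom_{B(n)}(L_n(\delta)\otimes Z_0^F,K_{\delta+2\tau})\cong\Hom_{\dG(n)}(Z_0,\dn_n(\tau)).$$
This has dimension at most $[Z_0:\dL_n(\tau)]$. By the Cauchy formula that multiplicity is $\sum_\zeta\dim\dn_N(\zeta)\,[\dn_n(\zeta):\dL_n(\tau)]$, which equals $\dim\dn_N(\tau)$ because $\tau$ is a Young partition.
\end{proof}

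\section{Specht modules and twisted tensor products}

We first work in any rank $k\geq N$. For a polynomial module $Z$, let $Z_\flat$ be the sum of the weight spaces $Z^\xi$ with $\xi_1=\cdots=\xi_m=0$. This is a $B$-submodule, and we put
$$\Pi(Z)=\ind_B^G(K_\rho\otimes Z_\flat)\subseteq\nabla(\rho)\otimes Z.$$
A submodule $V$ of $\nabla(\rho)\otimes Z$ lies in $\Pi(Z)$ if and only if $(\ev\otimes1)V\subseteq K_\rho\otimes Z_\flat$.

It follows that $\Pi(Z)$ is the largest submodule whose weights $\xi$ all satisfy $\xi_1+\cdots+\xi_m\leq\deg\rho$. Indeed, such a submodule evaluates into $K_\rho\otimes Z_\flat$, and $\Pi(Z)$ is filtered by submodules of induced modules whose highest weights begin with $\rho$. From the good filtration of $\nabla(\rho)\otimes\nabla(\eta)$ and the Littlewood--Richardson rule we obtain
\begin{equation}\label{Pi}
\Pi(\nabla(\eta))\cong\nabla(\rho,\eta)
\end{equation}
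whenever $(\rho,\eta)$ is a partition with at most $k$ parts.

Put $Y=\Sp(\nu)\cong Y(\beta)$, $s=\deg\nu$ and $M=M(\rho)\circ Y$. Using (\ref{Pi}) in rank $r$, we regard $\Sp(\lambda)=f_r\Pi(\nabla(\nu))$ as a submodule of $M$. In rank $N$ we have $g_NM=S^\rho E\otimes\nabla(\beta)$ by Lemma \ref{tail}. Since $L(\delta)=\nabla(\delta)$, the injection $\iota_\beta$ lets us regard
$$W=\Pi(\nabla(\delta))\otimes\dn(\tau)^F\cong\nabla(\mu)\otimes\dn(\tau)^F$$
as a submodule of $g_NM$. Then $f_NW$ is a submodule of $f_Ng_NM=M$.

\begin{lemma}\label{incl}
We have $f_NW\subseteq\Sp(\lambda)$.
\end{lemma}

\begin{proof}
In rank $r$, the modules $S^\rho E/\nabla(\rho)$ and $(\nabla(\rho)\otimes E)/\Pi(E)$ have good filtrations whose labels have at most $m$ parts. So they embed in modules $J_0$ and $J_1$ which are direct sums of modules $S^\gamma E$, each $\gamma$ having at most $m$ parts. By injectivity there are maps
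$$\partial_0:S^\rho E\to J_0,\qquad\partial_1:S^\rho E\otimes E\to J_1$$
with $\ker\partial_0=\nabla(\rho)$ and $\ker\partial_1\cap(\nabla(\rho)\otimes E)=\Pi(E)$. Their truncations to rank $N$ have the same properties.

Let $Y'$ be the restriction of $Y$ to $H(1)\otimes H(s-1)$. By Mackey's formula it is a summand of a sum of modules $M(\gamma)$, each $\gamma$ having at most $n$ parts. Induction agrees with coinduction, so we have the unit $u:Y\to M(1)\circ Y'$. Let
$$\psi:M\to(f_rJ_0\circ Y)\oplus(f_rJ_1\circ Y')$$
have components $f_r\partial_0\circ1$ and $(f_r\partial_1\circ1)(1\circ u)$, where $\circ$ still denotes the induction product. Its source and target are summands of sums of permutation modules with at most $N$ parts, so $f_Ng_N\psi=\psi$. It suffices to show that $\ker\psi\subseteq\Sp(\lambda)$ and that $g_N\psi$ kills $W$.

\smallskip
\emph{The kernel of $\psi$.} Work in rank $r$ and embed $\nabla(\nu)$ in $E^{\otimes s}$, which is possible as $\nu$ is restricted. Each $h\in H(s)$ gives a $G$-map $h:\nabla(\nu)\to E\otimes E^{\otimes(s-1)}$. By the universal property of $u$ we have $f_rh=(1\circ h')u$ for some $h':Y'\to H(s-1)$. Hence $\ker\psi\subseteq f_rV$, where $V$ is the submodule of those $x\in\nabla(\rho)\otimes\nabla(\nu)$ such that
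$$(1\otimes h)x\in\Pi(E)\otimes E^{\otimes(s-1)}\quad\hbox{for all }h.$$
Let $U$ be the $H(s)$-submodule of $E^{\otimes s}$ generated by $(\ev\otimes1)V$. Then $U\subseteq E_\flat\otimes E^{\otimes(s-1)}$. Suppose that $U\subseteq E_\flat^{\otimes j}\otimes E^{\otimes(s-j)}$ with $1\leq j<s$, and let $x\in U$. The terms of $xT_j$ whose $j$th index is at most $m$ are, up to signs and a transposition, the terms of $x$ whose $(j+1)$th index is at most $m$. So there are no such terms. By induction $U\subseteq E_\flat^{\otimes s}$. Thus $V\subseteq\Pi(\nabla(\nu))$ and $\ker\psi\subseteq\Sp(\lambda)$.

\smallskip
\emph{The map $g_N\psi$.} Work in rank $N$. The first component kills $W$, since $W\subseteq\nabla(\rho)\otimes\nabla(\beta)$. For the second, we claim that if $\gamma$ has $n$ parts then every $G$-map
$$\chi:\nabla(\delta)\otimes\dn(\tau)^F\to E\otimes S^\gamma E$$
sends $\nabla(\delta)_\flat\otimes\dn(\tau)^F$ into $E_\flat\otimes S^\gamma E$.

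As $n+1\leq N$, we may identify $E\otimes S^\gamma E$ with the span of the ordered monomials in the $c_{ij}$ having degree $1$ in row $1$ and degree $\gamma_i$ in row $i+1$. Here $e_j$ in the first factor corresponds to $c_{1j}$, \cite[Section 2.1]{Dbook}. Now $\chi$ is a comodule map into the coordinate algebra. So $\chi(x\otimes y)$ is a sum of products $ab$, with $a$ a coefficient function of $x$ and $b$ one of $y$. If $x\in\nabla(\delta)_\flat$, then $a$ involves only the $c_{ij}$ with $j>m$. The element $b$ is a polynomial in the central elements $c_{ij}^2$. In a term of degree $1$ in row $1$, the variable $c_{1j}$ must therefore come from $a$, and so $j>m$. This proves the claim.

It follows that $g_Nu$ sends $\nabla(\delta)_\flat\otimes\dn(\tau)^F$ into $E_\flat\otimes g_NY'$. Tensoring with $K_\rho$ and inducing, we see that $1\otimes g_Nu$ sends $W$ into $\Pi(E)\otimes g_NY'$. This is killed by $\partial_1\otimes1$.
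\end{proof}

\begin{prop}\label{equiv}
We have $g_N\Sp(\lambda)\cong W$ and $f_NW=\Sp(\lambda)$, and $f_N$ induces an algebra isomorphism $\End_{G(N)}(W)\to\End_{H(r)}(\Sp(\lambda))$.
\end{prop}

\begin{proof}
The weight $\mu-\sigma_{N-1}$ is a partition. By Lemma \ref{iota}(ii), $W$ is a quotient of
$$\nabla(\mu-\sigma_{N-1})\otimes\nabla(\sigma_{N-1})\otimes\dn(\tau)^F\cong\nabla(\mu-\sigma_{N-1})\otimes\nabla(\sigma_{N-1}+2\tau),$$
and hence of $E^{\otimes r}$. So the counit $g_Nf_NW\to W$ is onto. By Lemma \ref{incl}, the image of $g_N\Sp(\lambda)\to g_NM$ contains $W$. By Proposition \ref{bound} this map is an isomorphism onto $W$. Its adjoint is the inclusion of $\Sp(\lambda)$ in $M$, so $\Sp(\lambda)\subseteq f_NW$, and equality holds. The counit is therefore bijective, and adjunction gives the last assertion.
\end{proof}

\section{Endomorphisms of some twisted tensor products}

In this section $G=G(N)$ and $\kappa$ is a dominant weight such that $\kappa_i-\kappa_{i+1}$ is \emph{even and positive}, for some fixed $i<N$. Put $L=L(\kappa^0)$ and $V=\dn(\bar\kappa)$. Call a weight $\xi$ of $V$ \emph{low} if $\xi_1+\cdots+\xi_i<\bar\kappa_1+\cdots+\bar\kappa_i$.

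\begin{lemma}\label{parity}
Let $Z$ be a $\dB$-module and let $\chi:\nabla(\kappa)\to K_{\kappa^0}\otimes Z^F$ be a $B$-map. Write $\chi\iota_\kappa=\ev\otimes\theta^F$, as in Lemma \ref{B}. Then $\theta:V\to Z$ vanishes on all low weight spaces.
\end{lemma}

\begin{proof}
We use the Pl\"ucker coordinates $p_J$ in the commutative ring $\bigoplus_\eta\dn(\eta)$, and put $I=\{1,\ldots,i\}$. After tensoring with a power of the determinant, we may assume that $\kappa$ is a partition.

Suppose first that $\bar\kappa=\omega_i$, so that $\kappa_i-\kappa_{i+1}=2$. Let $\alpha=\epsilon_i-\epsilon_{i+1}$. Every weight of the target of $\chi$ is congruent to $\kappa$ modulo $2$, so $\chi$ kills the $\kappa-\alpha$ weight space. The weight spaces for $\kappa$, $\kappa-\alpha$ and $\kappa-2\alpha$ form a module for the copy of $G(2)$ in positions $i,i+1$. This module is a determinant twist of $S^2E_2$, \cite[Section 4.2]{Dbook}. The $B(2)$-structure map of $S^2E_2$ takes $e_1e_2$ to
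$$e_1e_2\otimes c_{11}c_{22}+e_2^2\otimes c_{21}c_{22},$$
so the $B(2)$-submodule generated by $e_1e_2$ contains $e_2^2$. Hence $\chi$ kills the $\kappa-2\alpha$ weight space too, and $\theta$ kills $p_{\{1,\ldots,i-1,i+1\}}$. The $\dB$-submodule of $V=\tbw^i\dE$ generated by this vector contains every $p_J$ with $J\neq I$. So $\theta$ kills all of these.

In general $\bar\kappa-\omega_i$ is dominant. Put $V'=\dn(\bar\kappa-\omega_i)$ and $\kappa^1=\kappa^0+2\omega_i$. There are two natural maps from $L\otimes(\tbw^i\dE\otimes V')^F$ to $\nabla(\kappa)$, one through $\nabla(\kappa^1)\otimes V'^F$ and one through $L\otimes V^F$. They agree after composition with $\ev$, so they are equal. Now $\chi$ gives a $B$-map $\nabla(\kappa^1)\to K_{\kappa^0}\otimes(Z\otimes V'^*)^F$. By the first case,
\begin{equation}\label{kill}
\theta(p_JV')=0\qquad\hbox{whenever }|J|=i,\ J\neq I.
\end{equation}

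The module $V$ is spanned by products of Pl\"ucker coordinates, one for each column of $\bar\kappa$. Take such a product of low weight. It has a factor of size $i$, and by (\ref{kill}) we may assume that this factor is $p_I$. Some other factor $p_J$ then has $|I\cap J|<\min(i,|J|)$. If $|J|\geq i$, fix $a\in I\setminus J$ and let $b$ run over $J\setminus I$. If $|J|<i$, fix $b\in J\setminus I$ and let $a$ run over $I\setminus J$. In either case the exchange relation \cite[Section 8.1]{Fu} reads
$$p_Ip_J=\sum\pm\,p_{(I\setminus a)\cup b}\;p_{(J\setminus b)\cup a}.$$
By (\ref{kill}), $\theta$ kills the product.
\end{proof}

\begin{prop}\label{local}
For every $\dG$-module $Y$ we have
$$\End_G(\nabla(\kappa)\otimes Y^F)=(1\otimes\End_\dG(Y))\oplus\N,$$
where $\N$ is a nilpotent ideal, consisting of the maps that kill the image of $\iota_\kappa\otimes1$.
\end{prop}

\begin{proof}
By Lemma \ref{iota}(i), an endomorphism $\phi$ restricts on $L\otimes(V\otimes Y)^F$ to $1\otimes\bar\phi^F$ for a unique $\bar\phi\in\End_\dG(V\otimes Y)$. The map $\phi\mapsto\bar\phi$ is an algebra homomorphism with kernel $\N$. By the same lemma and Steinberg's theorem, $L\otimes(V\otimes Y)^F$ contains the socle of $\nabla(\kappa)\otimes Y^F$. So the elements of $\N$ lower the socle series, and $\N$ is nilpotent. It remains to show that $\bar\phi\in1\otimes\End_\dG(Y)$.

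View $(\ev\otimes1)\phi$ as a $B$-map $\chi:\nabla(\kappa)\to K_{\kappa^0}\otimes Z^F$, with $Z=K_{\bar\kappa}\otimes\End_K(Y)$. The associated map $\theta:V\to Z$ corresponds to $(\ev\otimes1)\bar\phi$. Its image is $K_{\bar\kappa}\otimes A$, for a $\dB$-submodule $A$ of the $\dG$-module $\End_K(Y)$. By Lemma \ref{parity}, each weight $\xi$ of $A$ satisfies
$$\xi\leq0,\qquad\xi_1+\cdots+\xi_i=0=\xi_{i+1}+\cdots+\xi_N.$$
A minimal weight $\xi$ of $A$ is the weight of a $\dB$-stable line in a $\dG$-module, so $\xi_1\leq\cdots\leq\xi_N$. The two equations then give $\xi_i\geq0\geq\xi_{i+1}$, and so $\xi=0$. Hence $A$ has no non-zero weight, and $\theta$ factors through $\ev$. This means that $(\ev\otimes1)\bar\phi=\ev\otimes\psi$ with $\psi\in\End_\dB(Y)=\End_\dG(Y)$. By reciprocity $\bar\phi=1\otimes\psi$.
\end{proof}

\section{Decomposable Specht modules}

We can now prove the main result.

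\begin{theorem}\label{main}
Let $\lambda$ be a partition of $r$ with a separated tail, and let $\mu,\tau,N$ be as in Section 2.1. If $p>0$, assume that $\tau$ is a Young partition. Then
$$\End_{H(r)}(\Sp(\lambda))\cong\End_{G(N)}\bigl(\nabla(\mu)\otimes\dn(\tau)^F\bigr).$$

{\rm(i)} If $\lambda$ has removable nodes of both residues, this algebra is local with residue field $K$. Both $\Sp(\lambda)$ and $\Sp(\lambda')$ are absolutely indecomposable.

{\rm(ii)} If all removable nodes of $\lambda$ have the same residue, this algebra is isomorphic to $\End_{\dG(N)}(\dn(\bar\mu)\otimes\dn(\tau))$. A decomposition $\dn(\bar\mu)\otimes\dn(\tau)=\bigoplus_jX_j$ into indecomposable modules gives a decomposition into indecomposable modules
$$\Sp(\lambda)\cong\bigoplus_jf_N\bigl(L(\mu^0)\otimes X_j^F\bigr).$$
\end{theorem}

\begin{proof}
The isomorphism is Proposition \ref{equiv}. The removable nodes of $\lambda$ are $(i,\mu_i)$ for $i\leq m$ and $(m+\beta_j,j)$ for $j\leq n$. Those of the second kind all have residue $m+1+\delta_1$, which is congruent to $\mu_i-i$ for $m<i\leq N$. So only one residue occurs if and only if $\mu_i-\mu_{i+1}$ is odd for all $i<N$.

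If some difference is even, it is also positive. Proposition \ref{local} then applies with $Y=\dn(\tau)$, whose endomorphisms are scalars. Together with the duality $\dagger$, this gives (i).

If all differences are odd, Lemma \ref{iota} shows that $W\cong L(\mu^0)\otimes(\dn(\bar\mu)\otimes\dn(\tau))^F$ and that $\theta\mapsto1\otimes\theta^F$ is an isomorphism of endomorphism algebras. Primitive idempotents correspond, which gives (ii).
\end{proof}

In case (ii), $\lambda$ is obtained from the staircase $\mu^0$ by adding $2\bar\mu$ to its rows and $2\tau$ to its columns. It is therefore $2$-quotient separated in the sense of \cite[Section 8.2]{DF}. When $\bar\mu=(u)$ and $\tau=(v)$, the tensor product is $S^u\dE\otimes S^v\dE$. Its summands are the injective hulls of those $\dL(c,d)$ having $(u,v)$ as a weight, and these are the labels that appear in \cite[Theorem 6.2]{DG}. When $p=0$ the summands are counted by Littlewood--Richardson coefficients, as in \cite[Theorem A]{BBS}.

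\begin{corollary}
Let $p=0$ and let $\lambda$ be as in Section 2.1. Then $\Sp(\lambda)$ is decomposable if and only if all removable nodes of $\lambda$ have the same residue and $\mu$ is not a staircase.
\end{corollary}

\begin{proof}
In case (ii) we have $\tau\neq0$ and $\bar\mu_N=\tau_N=0$. By the Littlewood--Richardson rule, the semisimple module $\dn(\bar\mu)\otimes\dn(\tau)$ is simple exactly when $\bar\mu=0$.
\end{proof}

Taking $n=1$ shows that neither parity hypothesis of \cite[Theorem 6.2]{DG} can be relaxed, apart from the hooks treated in \cite[Section 7.1]{DG}.

\begin{corollary}
Let $K$ be any field, $a\geq k\geq3$ and $b\geq2$. Then $\Sp(a,k-1,\ldots,2,1^b)$ is indecomposable unless $a-k$ is even and $b$ is odd.
\end{corollary}

\begin{proof}
The removable nodes have residues $a-1$, $k-1$ and $k+b$.
\end{proof}

\begin{example}
Let $p=2$. The $2$-core $\tau=\sigma_n$ is a Young partition. So, for all $n\geq1$ and $a_1>\cdots>a_m>n$, the symmetric group module
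$$\Sp\bigl(a_1,\ldots,a_m,n^3,(n-1)^3,\ldots,1^3\bigr)$$
is indecomposable unless $a_1,\ldots,a_m,n$ alternate in parity.
\end{example}

\section{Further Remarks}

\subsection{The remaining parity case}

The local algebra in Theorem \ref{main}(i) can be arbitrarily large. We determine it, for the symmetric groups, in the one parity class of partitions $(a,k-1,\ldots,2,1^b)$ that is covered by neither \cite[Theorem 6.2]{DG} nor \cite{GH}.

\begin{prop}
Let $p=2$ and $\lambda=(N+2u+1,N-1,\ldots,2,1^{2v})$, where $N\geq3$, $u\geq0$ and $v\geq1$. Then $\End(\Sp(\lambda))=K\oplus\N$, with $\N^2=0$ and $\dim\N=\min(u+1,v)$.
\end{prop}

\begin{proof}
Here $G=\dG$, and we use \cite[II.9 and II.10]{Jan}. Put $\pi=\epsilon_1-\epsilon_N$, $\St=L(\sigma_N)$, $L=L(\sigma_N-\pi)$ and $V=\nabla(\pi+u\epsilon_1)$. Then $\mu=\sigma_N+\pi+2u\epsilon_1$, $\tau=(v)$, and the image of $\iota_\mu$ is $L\otimes V^F$.

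We first construct a surjection $h:\nabla(\mu)\to L\otimes(S^uE)^F$. Let $Z=\ind_B^{G_1B}K_{\sigma_N+\pi}$. Its dual is induced from the highest weight of $L^*$, so $Z$ maps onto $L$. Since $\ind_B^{G_1B}$ is exact and takes $K_{\sigma_N}$ to $\St$, the map $\St\otimes\nabla(\pi)\to Z$ is onto. It factors through $\nabla(\sigma_N+\pi)$, so the composite $h_0:\nabla(\sigma_N+\pi)\to Z\to L$ is onto. Inducing $Z\otimes K_{2u\epsilon_1}\to L\otimes K_{2u\epsilon_1}$ to $G$ gives $h$. The composite of $h$ with the multiplication $\nabla(\sigma_N+\pi)\otimes(S^uE)^F\to\nabla(\mu)$ is $h_0\otimes1$, so $h$ is onto.

Next, $h\iota_\mu=1\otimes\theta^F$ for some $\theta:V\to S^uE$. By Lemma \ref{parity} with $i=1$, $\theta$ kills the weight spaces with first entry less than $u+1$.  The other weights of $V$ are not weights of $S^uE$. So $h\iota_\mu=0$.

The projective $G_1$-module $\St\otimes E\otimes E^*$ maps onto $L$. So the multiplicity of $L$ as a $G_1$-composition factor of $\nabla(\mu)$ is at most that of $\St$ in $\nabla(\mu)\otimes E\otimes E^*$. In a good filtration of the latter, only sections with highest weight congruent to $\sigma_N$ modulo $2$ contribute. These are $\nabla(\mu+\pi)\cong\St\otimes V^F$ and $\nabla(\mu-\pi)\cong\St\otimes(S^uE)^F$, each occurring at most once. Hence $\ker h/(L\otimes V^F)$ has no $G_1$-composition factor $L$.

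The socle of $W=\nabla(\mu)\otimes(S^vE)^F$ lies in $L\otimes(V\otimes S^vE)^F$. It follows that the ideal $\N$ of Proposition \ref{local} consists precisely of the maps that factor through $h\otimes1$. By Lemma \ref{iota}(i) their images lie in $L\otimes(V\otimes S^vE)^F$. So $\N^2=0$, and
$$\N\cong\Hom_G\bigl(X\otimes D,\nabla(u+2,1^{N-2})\otimes S^vE\bigr),\qquad X=S^uE\otimes S^vE.$$

For a polynomial module $U$, let $U_v$ be the sum of its weight spaces with last entry $v$. If $\eta$ has at most $N-1$ parts, then
$$\Hom_G(U,\nabla(\eta)\otimes S^vE)\cong\Hom_{G(N-1)}(U_v,\nabla_{N-1}(\eta)).$$
Indeed, this holds with $S^\gamma E$ in place of $\nabla(\eta)$ when $\gamma$ has $N-1$ parts, and $\nabla(\eta)$ is the kernel of a map between sums of such modules. Now $\nabla_{N-1}(u+2,1^{N-2})\cong S^{u+1}E_{N-1}\otimes D_{N-1}$. So $\dim\N$ is the multiplicity of the weight $(u+1,0,\ldots,0,v-1)$ in $X$, which is $\min(u+1,v)$.
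\end{proof}

\subsection{What remains open}

Theorem \ref{main} answers the question of Dodge and Fayers positively for the partitions that it covers and for their transposes. We have not settled the question in general. Nor have we removed the assumption on $\tau$ when $p>0$. It is used in Lemma \ref{tail}, to realise $\Sp(\nu)$ as a Young module, and at the end of the proof of Proposition \ref{bound}. Some restriction on $\lambda$ is needed in any statement valid over all fields, since \cite[Section 6]{BBS} gives decomposable Specht modules in characteristic $0$ whose labels are not $2$-separated.

\end{document}
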